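# A short proof of Konan's partition theorem beyond Göllnitz

Claude

*Autonomous unpublished manuscript*

**Abstract.** Konan extended the colored partition theorems of Schur, Göllnitz and Alladi–Andrews–Berkovich to any number of primary colors. We give a short, self-contained bijective proof of his theorem. We show that the two families of partitions are built one part at a time by the same recursion, and that Konan's "bridge" records the largest part of the corresponding partition into primary parts.

## 1. The theorem

Fix $n\ge1$. The *primary colors* $a_1,\dots,a_n$ are commuting variables, and the *secondary colors* are the products $a_ia_j$ with $i<j$. They are ordered by
$$a_1a_2<\dots<a_1a_n<a_1<a_2a_3<\dots<a_2a_n<a_2<\dots<a_{n-1}a_n<a_{n-1}<a_n .$$

A *symbol* $k_c$ has a size $k\in\mathbb Z$, a color $c$, and weight $cq^k$. Symbols are totally ordered, first by size and then by color. For $m\in\mathbb Z$ put $k_c+m=(k+m)_c$. A *part* is a primary symbol of size at least $1$ or a secondary symbol of size at least $2$. The size of a sequence of symbols is the sum of their sizes, and its weight $\operatorname{wt}$ is the product of their weights.

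**Difference conditions.** A pair of secondary colors $(a_ia_j,a_ua_v)$ is *special* if $u<v<i<j$ or $i<u<v<j$. For symbols $p,p'$ we write

- $p\triangleright p'$ if $p\ge p'+1$, with strict inequality when both are secondary;
- $p\gg p'$ if $p\triangleright p'$, or if $p>p'$ and their colors form a special pair.

Both relations are preserved when the same integer is added to $p$ and $p'$, and both hold when $p>p'+1$. If $p$ or $p'$ is primary, both just mean $p\ge p'+1$.

Let $\mathcal O$ be the set of finite strictly decreasing sequences of primary parts. Let $\mathcal E$ be the set of finite sequences of parts $\nu_1\gg\dots\gg\nu_t$. Both contain the empty sequence.

**Halves.** The upper and lower halves of a secondary symbol $S$ of color $a_ia_j$ are
$$(\alpha(S),\beta(S))=\begin{cases}(m_{a_j},\,m_{a_i})&\text{if $S$ has size }2m,\\ ((m+1)_{a_i},\,m_{a_j})&\text{if $S$ has size }2m+1.\end{cases}$$
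For a primary symbol $x$, put $\alpha(x)=x$.

**Bridges.** Let $\nu=(\nu_1,\dots,\nu_t)\in\mathcal E$. An index $u\in[i,t]$ is *reachable from* $i$ if, for every $m$ with $i\le m<u$, the part $\nu_m$ is secondary and
$$\beta(\nu_m)\le\alpha(\nu_u)+u-m-1 .$$
Let $B(i)\ge i$ be the largest index reachable from $i$. The *bridge* of $\nu_i$ is $\alpha(\nu_{B(i)})$.

An index $i<t$ is *troublesome* if $\nu_{i-1}\triangleright\nu_i\not\triangleright\nu_{i+1}$, the first condition being void for $i=1$. Let $\mathcal E_1$ be the set of $\nu\in\mathcal E$ such that
$$\nu_i\ge\alpha(\nu_{B(i)})+B(i)-i\qquad\text{for every troublesome } i. \tag{1}$$

**Theorem 1** (Konan [7, Theorem 1.9]). *For every size and every product of colors, $\mathcal O$ and $\mathcal E_1$ have the same number of elements with that size and color product. Equivalently,*
$$\sum_{\nu\in\mathcal E_1}\operatorname{wt}(\nu)=\sum_{\lambda\in\mathcal O}\operatorname{wt}(\lambda)=\prod_{i=1}^n\prod_{k\ge1}(1+a_iq^k).$$

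These are Konan's definitions, except that he numbers halves where we number parts. Thus his $(\mathbf{Br}_\nu(i)-i)/2$ is our $B(i)-i$, and (1) says that $\nu_i$ is "1-different-distant from its bridge". The three cases of [7, Definition 5.3] are those in which $B(i)$ indexes the next primary part, indexes a later secondary part, or equals $i$. His dummy last entry $0_{a_n}$ is never reachable, so we omit it.

## 2. Previous work and what is new

For $n=2$, Theorem 1 is the Alladi–Gordon refinement of Schur's theorem [3]. For $n=3$ it is the Alladi–Andrews–Gordon refinement of Göllnitz' theorem [2]. Bressoud [4] proved Schur's theorem by merging close parts and then rearranging, and bijections of this kind for Göllnitz' theorem were given in [5, 9]. Alladi, Andrews and Berkovich [1] proved a theorem with four primary colors by $q$-series methods. Konan [6] showed that it is equivalent to the case $n=4$, which he proved bijectively.

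To our knowledge, the only proof for general $n$ is Konan's [7]. His later paper [8] concerns noncommutative secondary colors and other difference conditions. The proof in [7] follows two Bressoud-type machines through their whole runs, with a triple of sequences as the invariant of each. It then matches the two runs and determines the image of the first machine. It uses six lemmas and five propositions, in §§2–5, 8.1–8.6 and 9.1–9.5.

We replace this analysis by one induction. Adjoin an element $-\infty$ below all symbols, with $-\infty+1=-\infty$ and $p\gg-\infty$ for every symbol $p$. Entries past the end of a sequence are read as $-\infty$. For a symbol $p$, and for $x$ primary or $-\infty$, put
$$p\circ x=\begin{cases}x+1&\text{if $p$ is secondary and }x\ge\beta(p),\\ \alpha(p)&\text{otherwise.}\end{cases}$$
For $\nu=(\nu_1,\dots,\nu_t)\in\mathcal E$ define
$$h_{t+1}=-\infty,\qquad h_i=\nu_i\circ h_{i+1},\qquad h(\nu)=h_1 .$$
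The symbols $h_1,\dots,h_t$ are primary. Let
$$\mathcal F=\{\nu\in\mathcal E:\ \nu_i\gg h_{i+1}\text{ for } 1\le i\le t\}.$$

**Theorem 2.**

(a) *There is a weight-preserving bijection $\Phi:\mathcal O\to\mathcal F$ with $h(\Phi(\lambda))=\lambda_1$.*

(b) *$\mathcal F=\mathcal E_1$.*

Theorem 1 follows at once. Section 3 proves Theorem 2 from the definitions and uses no outside result.

The map $\Phi$ turns out to be Konan's (see §4), so the contribution is the proof. The main new step is Lemma 4, which finds the exact image of a *single* extraction of a close pair. Injectivity and surjectivity then come together, and no intermediate states or second machine need to be analyzed.

Three ideas are borrowed. Merging close pairs is due to Bressoud. Lemma 3(c) is a form of Konan's [7, Lemma 2.5], reproved here. The recursion for $h$ is related to his right-to-left method for computing bridges [7, §5.1].

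## 3. Proof of Theorem 2

### 3.1. Halves

Call a pair $(x,y)$ of primary symbols *close* if $y<x<y+1$. By the definition of the halves, $S\mapsto(\alpha(S),\beta(S))$ is a weight-preserving bijection from secondary symbols to close pairs. Moreover $\alpha(S-1)=\beta(S)$, and adding $2$ to $S$ adds $1$ to each half. We use freely that a primary and a secondary symbol are never equal.

**Lemma 3.** *Let $S$ and $T$ be secondary symbols.*

(a) *$S$ is a part $\iff$ both halves of $S$ are parts $\iff S>\alpha(S)$.*

(b) *If $S$ is a part and $x$ is primary or $-\infty$, then $S\gg x\iff S>S\circ x$.*

(c) *$S\gg T\iff\beta(S)>\alpha(T)$ or $\beta(S-1)>\alpha(T-1)$.*

*Proof.* Write $S=k_{a_ia_j}$.

(a) The halves have sizes $\lceil k/2\rceil$ and $\lfloor k/2\rfloor$, and their colors exceed $a_ia_j$. So each condition says $k\ge2$.

(b) If $x\ge\beta(S)$, both sides say $S>x+1$. If $x<\beta(S)$, the right side holds by (a), and we must show $S-1>x$. For $k\ge3$, (a) gives $S-1>\alpha(S-1)=\beta(S)>x$. For $k=2$, no primary symbol lies strictly between $S-1=1_{a_ia_j}$ and $\beta(S)=1_{a_i}$.

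(c) Adding $1$ to both $S$ and $T$ preserves the left side and interchanges the two alternatives on the right. So assume $T=0_{a_ua_v}$. The right side now reads "$\beta(S)>0_{a_v}$ or $\beta(S-1)>0_{a_u}$". Both sides are false for $k<0$ and true for $k\ge2$.

For $k=0$, the left side says that the colors form a special pair and $a_ia_j>a_ua_v$. So both sides say $i>v$.

For $k=1$, the left side says that the colors form a special pair or $a_ia_j>a_ua_v$. So both sides say "$j>v$ or $i>u$". ∎

### 3.2. Extracting the first close pair

Let $\mathcal D\supset\mathcal O$ be the set of finite strictly decreasing sequences of primary symbols of arbitrary sizes. A close pair *of a sequence* means a close pair of adjacent entries.

If $\lambda\in\mathcal D$ has no close pair, put $\sigma(\lambda)=-\infty$. Otherwise let $(\lambda_{r+1},\lambda_{r+2})$ be its first close pair. There are a unique secondary symbol $S$ and a unique sequence $\mu$ such that
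$$\lambda=\bigl(\mu_1+1,\dots,\mu_r+1,\ \alpha(S-r),\ \beta(S-r),\ \mu_{r+1},\dots,\mu_\ell\bigr), \tag{2}$$
and we put $\sigma(\lambda)=S$. In words, the pair is merged and moved to the front, taking one unit from each entry it passes.

**Lemma 4.** *The map $\lambda\mapsto(S,\mu)$ is a weight-preserving bijection from the sequences in $\mathcal D$ that have a close pair onto*
$$\{(S,\mu):\ S\text{ secondary},\ \mu\in\mathcal D,\ S\gg\sigma(\mu)\}.$$
*It satisfies $\lambda_1=S\circ\mu_1$.*

*Proof.* Weight is clearly preserved. The right side of (2) lies in $\mathcal D$ and has its first close pair in the displayed place exactly when
$$\mu_1\gg\dots\gg\mu_r\ge\alpha(S-r)>\beta(S-r)>\mu_{r+1}>\dots>\mu_\ell. \tag{3}$$
This forces $\mu\in\mathcal D$. So we fix $S$ and $\mu\in\mathcal D$, and solve (3) for $r\in[0,\ell]$.

Call an integer $i\ge0$ a *slot* if $\beta(S-i)>\mu_{i+1}$. In particular, $\ell$ is a slot. Slots propagate as follows.

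> (P) If $i$ is a slot and $(\mu_{i+1},\mu_{i+2})$ is not close, then $i+1$ is a slot.

Indeed, $\beta(S-i-1)>\beta(S-i)-1>\mu_{i+1}-1\ge\mu_{i+2}$.

Since $\alpha(S-r)=\beta(S-r+1)$, condition (3) says that $(\mu_1,\dots,\mu_r)$ has no close pair, that $r$ is a slot, and that $r-1$ is not. By (P), this is equivalent to
$$r\text{ is the least slot, and }(\mu_1,\dots,\mu_r)\text{ has no close pair.} \tag{4}$$
So $(S,\mu)$ determines $r$, and the map is injective. Also $r=0$ exactly when $\beta(S)>\mu_1$, which gives $\lambda_1=S\circ\mu_1$.

It remains to show that the least slot $r$ satisfies (4) if and only if $S\gg\sigma(\mu)$. If $\mu$ has no close pair, both statements hold. Otherwise let $(\mu_{s+1},\mu_{s+2})$ be its first close pair, and let $T=\sigma(\mu)$. Then (4) says $r\le s+1$. By (P), this holds if and only if $s$ or $s+1$ is a slot, that is,
$$\beta(S-s)>\mu_{s+1}=\alpha(T-s)\quad\text{or}\quad\beta(S-s-1)>\mu_{s+2}=\alpha(T-s-1).$$
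By Lemma 3(c), this says $S-s\gg T-s$, which is equivalent to $S\gg T$. ∎

### 3.3. The common recursion

For $\lambda\in\mathcal O$ put $\operatorname{top}(\lambda)=\max(\lambda_1,\sigma(\lambda))$. We split a nonempty $\lambda\in\mathcal O$ into $p=\operatorname{top}(\lambda)$ and a remainder $\mu$. If $p=\lambda_1$, the remainder is $(\lambda_2,\lambda_3,\dots)$. If $p=\sigma(\lambda)$, it is the sequence $\mu$ in (2).

**Lemma 5.** *The map $\lambda\mapsto(p,\mu)$ is a weight-preserving bijection from $\mathcal O\setminus\{\emptyset\}$ onto the set of pairs such that*
$$p\text{ is a part},\qquad\mu\in\mathcal O,\qquad p\gg\mu_1,\qquad p\gg\operatorname{top}(\mu). \tag{5}$$
*It satisfies $\lambda_1=p\circ\mu_1$.*

*Proof.* The claims about the weight and about $\lambda_1$ are clear for primary $p$, and are part of Lemma 4 for secondary $p$.

In (5) we may replace $\operatorname{top}(\mu)$ by $\sigma(\mu)$. Indeed, if they differ, then $\operatorname{top}(\mu)=\mu_1>\sigma(\mu)$, and $p\gg\mu_1$ implies both versions of the last condition.

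*Primary $p$.* We may assume that $p$ is a part, $\mu\in\mathcal O$ and $p>\mu_1$, since this holds both in the image and under (5). The only possible preimage is $\lambda=(p,\mu_1,\mu_2,\dots)$, and it is a preimage exactly when $p>\sigma(\lambda)$.

If $(p,\mu_1)$ is close, then $\sigma(\lambda)>p$ by Lemma 3(a), and (5) fails too. Otherwise $p\gg\mu_1$ and $\sigma(\lambda)=\sigma(\mu)+1$, so $p>\sigma(\lambda)$ says exactly that $p\gg\sigma(\mu)$.

*Secondary $p=S$.* By Lemma 4, it suffices to prove, for $\lambda$ and $(S,\mu)$ related by (2) and (3), that
$$\lambda\in\mathcal O\ \text{ and }\ S>\lambda_1\quad\iff\quad S\text{ is a part},\ \ \mu\in\mathcal O\ \text{ and }\ S\gg\mu_1 .$$

Assume the left side. Then $S-r$ is a part by Lemma 3(a), hence so is $S$. Also $\mu\in\mathcal O$ by (2) and (3). Since $\lambda_1=S\circ\mu_1$, Lemma 3(b) gives $S\gg\mu_1$.

Assume the right side. Lemma 3(b) gives $S>\lambda_1$. To get $\lambda\in\mathcal O$, we need the halves of $S-r$ to be parts. This follows from Lemma 3(a): for $r=0$ because $S$ is a part, and for $r\ge1$ because
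$$S-r>\mu_1+1-r\ge\mu_r\ge\alpha(S-r).\qquad∎$$

**Proof of Theorem 2(a).** By the definition of $\mathcal F$, its nonempty elements are the concatenations $(p,\nu')$ such that
$$p\text{ is a part},\qquad\nu'\in\mathcal F,\qquad p\gg h(\nu'),\qquad p\gg\nu'_1. \tag{6}$$
Define $\Phi(\emptyset)=\emptyset$ and $\Phi(\lambda)=(p,\Phi(\mu))$, with $(p,\mu)$ as in Lemma 5. We show by induction on $N$ that $\Phi$ is a weight-preserving bijection between the elements of size $N$ in $\mathcal O$ and in $\mathcal F$, and that
$$h(\Phi(\lambda))=\lambda_1,\qquad\Phi(\lambda)_1=\operatorname{top}(\lambda).$$

For $N=0$ there is only the empty sequence, and all four quantities are $-\infty$. For $N>0$, the sequences $\mu$ and $\nu'$ have size less than $N$. By the induction hypothesis, the substitution $\nu'=\Phi(\mu)$ turns (5) into (6), which gives the bijection. Finally, $h(\Phi(\lambda))=p\circ\mu_1=\lambda_1$ and $\Phi(\lambda)_1=p=\operatorname{top}(\lambda)$. ∎

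### 3.4. The bridge

**Lemma 6.** *For $\nu\in\mathcal E$ and $1\le i\le t$, we have $h_i=\alpha(\nu_{B(i)})+B(i)-i$.*

*Proof.* Use descending induction on $i$. If $\nu_i$ is primary or $i=t$, then $B(i)=i$ and $h_i=\alpha(\nu_i)$. Otherwise put $w=B(i+1)$, so that $h_{i+1}=\alpha(\nu_w)+w-i-1$.

Suppose $u>i$ is reachable from $i$. Then it is reachable from $i+1$, so $u\le w$. If $u<w$, the reachability of $w$ gives $\alpha(\nu_u)<\beta(\nu_u)+1\le\alpha(\nu_w)+w-u$. So, whether or not $u=w$,
$$\beta(\nu_i)\le\alpha(\nu_u)+u-i-1\le h_{i+1}.$$

If $\beta(\nu_i)>h_{i+1}$, there is therefore no such $u$, so $B(i)=i$ and $h_i=\alpha(\nu_i)$. If $\beta(\nu_i)\le h_{i+1}$, then $w$ is reachable from $i$, so $B(i)=w$ and $h_i=h_{i+1}+1$. The formula holds in both cases. ∎

**Proof of Theorem 2(b).** Let $\nu\in\mathcal E$. By Lemma 6, the inequality in (1) is $\nu_i\ge h_i$. Call $i$ *good* if $\nu_i\gg h_{i+1}$, and *bad* otherwise.

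If $\nu_i$ is primary, then $\nu_i=h_i$. If $\nu_i$ is secondary, Lemma 3(b) says that $i$ is good exactly when $\nu_i\ge h_i$. So every good index satisfies $\nu_i\ge h_i$, and $\mathcal F\subseteq\mathcal E_1$.

Conversely, suppose $\nu\notin\mathcal F$, and let $j$ be the largest bad index. Then $j<t$ and $j+1$ is good, so
$$\nu_j<h_{j+1}+1\le\nu_{j+1}+1. \tag{7}$$
Hence $\nu_j\not\triangleright\nu_{j+1}$. We may therefore let $i$ be the least bad index with $\nu_i\not\triangleright\nu_{i+1}$. Since $\nu_i\gg\nu_{i+1}$, the part $\nu_i$ is secondary, and so $\nu_i<h_i$.

If $i>1$ and $\nu_{i-1}\not\triangleright\nu_i$, then $\nu_{i-1}\le\nu_i+1<h_i+1$. This makes $i-1$ bad, contrary to the choice of $i$. So $i$ is troublesome and violates (1), and $\nu\notin\mathcal E_1$. ∎

This completes the proof of Theorems 1 and 2.

## 4. Complements

Nothing in this section is needed for the proof.

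**An example.** Take the primary colors $a<b<c<d$. Each row below is the remainder of the previous one.

| $\lambda$ | $\sigma(\lambda)$ | $\operatorname{top}(\lambda)$ |
|---|---|---|
| $5_b,3_d,2_a,1_d,1_c,1_b,1_a$ | $5_{ad}$ | $5_b$ |
| $3_d,2_a,1_d,1_c,1_b,1_a$ | $4_{ad}$ | $4_{ad}$ |
| $2_d,1_c,1_b,1_a$ | $3_{bc}$ | $3_{bc}$ |
| $1_d,1_a$ | $2_{ad}$ | $2_{ad}$ |

So $\Phi$ sends the first row to $(5_b,4_{ad},3_{bc},2_{ad})$. For this partition, $(h_1,\dots,h_4)=(5_b,3_d,2_d,1_d)$ lists the first entries of the rows.

**A finite form.** Since $h(\Phi(\lambda))=\lambda_1$, for every $N\ge0$ we have
$$\sum_{\nu\in\mathcal E_1,\ h(\nu)\le N_{a_n}}\operatorname{wt}(\nu)=\prod_{i=1}^n\prod_{k=1}^N(1+a_iq^k).$$

**At most four primary colors.** For $n\le3$ there are no special pairs, so $\mathcal E_1=\mathcal E$, and we obtain the theorems of [2, 3]. For $n=4$ we recover the theorem of [6], as follows. We claim that $\nu\in\mathcal E$ lies in $\mathcal E_1$ exactly when no three consecutive parts have one of the forms
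$$\bigl((k+2)_{cd},(k+2)_{ab},k_c\bigr),\quad\bigl((k+2)_{cd},(k+2)_{ab},k_d\bigr)\qquad(k\ge1),$$
$$\bigl((k+2)_{ad},(k+1)_{bc},k_a\bigr)\qquad(k\ge2).$$

Each such triple $(S,T,x)$ has $x\ge\beta(T)$ and $S<x+2$, so the index of $S$ is bad.

Conversely, let $j$ be the largest bad index, and put $(S,T,x)=(\nu_j,\nu_{j+1},h_{j+1}-1)$. By (7), the colors of $(S,T)$ are special and $T<S<x+2<T+1$. The special pairs are $(cd,ab)$ and $(ad,bc)$, so $(S,T,x)$ has one of the displayed forms for some integer $k$.

The color of $x$ does not occur in $T$, so $h_{j+1}\ne\alpha(T)$. Hence $x=h_{j+2}\ge\beta(T)$, which forces the stated range of $k$. Finally, $x\le\nu_{j+2}<T-1$, because $j+2$ is good and no special pair begins with $ab$ or $bc$. Every symbol in this interval is primary, so $\nu_{j+2}=h_{j+2}=x$.

**Agreement with Konan's map.** Konan's machine [7, §3.1] merges the first close pair into a secondary part $T$. It replaces $(x,T)$ by $(T+1,x-1)$ for as long as the left neighbor $x$ is primary and $x\not\gg T$. It then repeats.

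Both the machine and $\Phi$ fix a sequence with no close pair. For $\lambda$ as in (2), the new part, on reaching $\lambda_i$, passes it exactly when $\lambda_i+i-1<S$. The symbols $\lambda_i+i-1$ weakly decrease for $i\le r$. So if $j$ of them exceed $S$, the first round produces
$$(\lambda_1,\dots,\lambda_j,\ S-j,\ \mu_{j+1},\dots,\mu_\ell).$$
The first $j+1$ steps of our recursion give the same sequence, because $\sigma(\lambda_i,\lambda_{i+1},\dots)=S-i+1$ for $i\le r+1$. The machine never alters the first $j+1$ entries again, so by induction it computes $\Phi$.

This also proves the three-way equivalence in [7, Theorem 5.2]. Its first and third conditions are $\nu\in\Phi(\mathcal O)$ and $\nu\in\mathcal E_1$. By Lemma 6, its second condition is that $\nu_{i-1}\gg h_i$ (void for $i=1$) and $\nu_i\ge h_i$ whenever $B(i)>i$. This holds on $\mathcal F$. It also implies (1), which is automatic by Lemma 3(a) when $B(i)=i$.
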